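\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\title{Components of the Stack of Torsion-Free Sheaves\\ of Arbitrary Rank on Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $S$ be any smooth complex projective surface. Every irreducible component of the stack of torsion-free sheaves of rank $r$ on $S$ is built in a unique way from sheaves of rank one, general stable bundles, and finitely many sporadic families. For large discriminants and large ample differences of slopes, we give a necessary and sufficient numerical criterion for a family of iterated extensions to be a component. This classifies the components in every rank outside a set of density zero, and gives an asymptotic formula for their number. On regular surfaces we obtain the corresponding components of the Brill--Noether loci $W_N^i\subset \mathrm{Hilb}^N S$ for every $i$.
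\end{abstract}

Let $S$ be a smooth connected projective surface over $\mathbf C$, with canonical class $K$, geometric genus $p_g$ and Picard number $\rho$, and let $H$ be a very ample divisor. For a class $v=(r,c_1,c_2)$ with $c_1\in\NS(S)$, the stack $\TF(v)$ of torsion-free sheaves of class $v$ is stratified by Harder--Narasimhan types. We ask which strata give irreducible components.

The published answers known to us concern rank $2$. Str\o mme \cite{St} treated vector bundles on $\mathbf P^2$, Walter \cite{W} treated torsion-free sheaves on $\mathbf P^2$ and on ruled surfaces without negative curves, and Mizuno \cite{M} treated K3 surfaces with $\rho=1$. In higher rank, \cite{W} gives necessary inequalities when the graded pieces are unobstructed. On an arbitrary surface, Gieseker--Li \cite{GL} and O'Grady \cite{OG} showed that the semistable locus is irreducible for large discriminant. We prove an asymptotic theorem of the same generality for the whole stack.

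Write $\nu(v)=c_1/r\in\NS(S)_{\mathbf R}$ and $\Delta(v)=\frac1r\bigl(c_2-\frac{r-1}{2r}c_1^2\bigr)$. By Riemann--Roch, the pairing $\chi=\sum(-1)^i\dim\Ext^i$ is
\[
\chi(v,w)=\rk(v)\rk(w)\bigl(P(\nu(w)-\nu(v))-\Delta(v)-\Delta(w)\bigr),
\]
where $P(x)=\chi(\cO_S)+\frac12x(x-K)$. Put $\beta=\max(0,HK)$. We say that $A$ \emph{lies above} $B$ if $\mu_{\min}(A)-\mu_{\max}(B)>\beta$.

A \emph{chain} is a sequence of irreducible closed substacks $Y_j\subset\TF(v_j)$, $1\le j\le k$, such that the general member of each lies above that of the next. Its \emph{gaps} are the classes $D_j=\nu(v_j)-\nu(v_{j+1})$. Its \emph{product} $Y_1*\cdots*Y_k$ is the closure of the family of sheaves having an increasing filtration with graded pieces $E_j\in Y_j$, each lying above the next. A \emph{block} is an irreducible component of some $\TF(v)$ for whose general member consecutive Harder--Narasimhan slopes differ by at most $\beta$.

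\begin{theorem}\label{structure}
Fix $r$, and consider sheaves of rank at most $r$.

(i) Every irreducible component of $\TF(v)$ is the product of a unique chain of blocks.

(ii) If $v$ has rank $1$ and $\Delta(v)\ge0$, or if $\Delta(v)$ is large, there is exactly one block $M(v)$ of class $v$, the closure of the locus of stable sheaves. The other blocks are finite in number up to twist.

(iii) For every curve $\Gamma\subset S$ there is a constant $c_\Gamma$ such that the gaps of every component satisfy $D_j\Gamma\ge -c_\Gamma$.
\end{theorem}

We call the $M(v)$ \emph{ordinary} blocks and the others \emph{sporadic}. By (iii), large gaps are close in direction to the nef cone. Our main theorem decides which products are components when the gaps are ample.

\begin{theorem}\label{main}
Fix $r$ and a closed convex cone $\Lambda\subset\NS(S)_{\mathbf R}$ whose nonzero elements are ample. There is a constant $c$ with the following property. Let $v_1,\dots,v_k$ be classes of ranks $r_j$ whose sum $v$ has rank at most $r$. Assume that $D_j\in\Lambda$ and $D_jH\ge c$ for $j<k$, that $\Delta(v_j)\ge0$ if $r_j=1$, and that $\Delta(v_j)\ge c$ if $r_j\ge2$. Put $n_j=\Delta(v_j)$ if $r_j=1$, and $n_j=0$ if $r_j\ge 2$ or $j>k$.

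Then $M(v_1)*\cdots*M(v_k)$ is an irreducible component of $\TF(v)$ if and only if, for every $j<k$,

(a) $r_j=1$ or $n_{j+1}=0$, and

(b) $\chi(v_j,v_{j+1})+p_g\ge r_j\,n_{j+2}$.

\noindent The component has dimension $-\chi(v,v)+kp_g+\sum_{j<l}\chi(v_j,v_l)$ and generic embedding codimension $\sum_{j\ge2}\max(n_j-p_g,0)$.
\end{theorem}

In rank $2$, condition (b) is Walter's inequality if $p_g=0$ and Mizuno's if $S$ is a K3 surface. Condition (a) and the term $n_{j+2}$ first appear in rank $3$. The latter shows that one cannot recognize a component by looking only at adjacent pairs of graded pieces.

\begin{corollary}\label{count}
Let $v$ have rank $r\ge2$. The number of irreducible components of $\TF(v)$ whose general member has $\mu_{\max}-\mu_{\min}\le T$ is asymptotic to $\gamma\,T^{(r-1)(\rho+2)}$, where $\gamma>0$ is an explicit volume depending only on $(S,H,r)$. As $\Lambda$ exhausts the ample cone, the density of the components given by Theorem \ref{main} tends to $1$. The generically nonreduced components have density $1$.
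\end{corollary}

The classification is not complete, and it does not subsume the rank $2$ theorems above, which need no largeness hypothesis. Theorem \ref{main} leaves aside small gaps, gaps near the boundary of the nef cone, and blocks of rank at least $2$ with small discriminant. The last include all components of the moduli of stable sheaves of small discriminant; Proposition \ref{sporadic} treats them with a loss in the inequality. If $\rho=1$, every component not covered by Theorem \ref{main} contains a block, or a pair of adjacent blocks, from a list which is finite up to twist.

\paragraph{The Brill--Noether problem.}
Suppose that $H^1(\cO_S)=0$. Let $L$ be a divisor with $H^1(L)=H^2(L)=0$, and let $0<N\le h^0(L)$. Walter asked for the components of
\[
W_N^i(L)=\{X\in\mathrm{Hilb}^NS\mid h^1(\cI_X(L))\ge i+1\}
\]
and their dimensions. For $i=0$ they were found on $\mathbf P^2$ by Coppo \cite{C}, on $\mathbf P^1\times\mathbf P^1$ in \cite{W}, and on K3 surfaces with $\rho=1$ in \cite{M}. Related loci on $\mathbf P^2$ are studied in \cite{BH}.

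The general $X$ in a component has $h^1(\cI_X(L))=i+1$ (see \cite{C,W}). It therefore has a universal extension
\[
0\to\cO_S^{\oplus i+1}\to F_X\to\cI_X(L-K)\to0
\]
of class $v=(i+2,L-K,N)$. We call the component \emph{nonspecial} if $H^1(F_X)=H^2(F_X)=0$. Remark \ref{automatic} gives cases in which this is automatic.

\begin{theorem}\label{BN}
(i) Taking the closure of the family of the $F_X$ injects the set of nonspecial components of $W_N^i(L)$ into the set of components of $\TF(v)$.

(ii) Let $v_1,\dots,v_k$ have sum $v$ and satisfy the hypotheses of Theorem \ref{main}, with $c$ large in terms of $(S,H,i,\Lambda)$. Assume also that $\nu(v_k)\in\Lambda$, $\nu(v_k)H\ge c$ and $\chi(\cO_S,v_k)\ge c\,\nu(v_k)H$. Then $M(v_1)*\cdots*M(v_k)$ comes from a nonspecial component of $W_N^i(L)$ if and only if (a) and (b) hold. The codimension of that component in $\mathrm{Hilb}^NS$ is
\[
(i+1)\bigl(h^0(L)-N+i+1\bigr)-(k-1)p_g-\sum_{j<l}\chi(v_j,v_l).
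\]

(iii) Fix $i$ and $0<\lambda<1$. If $L=mH$ and $N=\lfloor\lambda h^0(L)\rfloor$, then for large $m$ the number of components of $W_N^i(L)$ is at least a positive constant times $m^{(i+1)(\rho+2)}$.
\end{theorem}

The two conditions which are invisible in rank $2$ come from a single inequality, valid without any largeness hypothesis. Define the \emph{excess} of an irreducible closed substack $Y\subset\TF(v)$ to be $e(Y)=\dim Y+\chi(v,v)-p_g$.

\begin{proposition}\label{tool}
Let $(Y,M(w))$ be a chain, where $Y$ has rank $s$ and $w$ has rank $1$. If $Y*M(w)$ is an irreducible component, then $e(Y)\ge(s-1)\Delta(w)$.
\end{proposition}

Section 1 collects the facts about stacks and blocks which we need. Section 2 proves Proposition \ref{tool} and the other necessary conditions. Section 3 computes the cohomology attached to a pair of ordinary blocks. Section 4 uses it to prove that (a) and (b) are sufficient, by solving the quadratic part of the Kuranishi equations. The theorems are deduced in Section 5.

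\section{Algebraic Stacks and Blocks}

Stability means slope stability with respect to $H$. The word ``bounded'' and the symbol $O(\cdot)$ refer to constants depending only on $S,H,r$ and on the other data fixed in the statement. We write $\hom$ and $\ext^i$ for dimensions, a subscript $0$ for traceless parts, and juxtaposition for Yoneda products.

The Kuranishi space of a torsion-free sheaf $E$ is the zero locus of a formal map $\Ext^1(E,E)\to\Ext^2(E,E)_0$ whose leading term is the Yoneda square (\cite{A}, \cite[\S\S2.A, 4.5]{HL}). Its tangent cone therefore lies in $Q(E)=\{\xi\in\Ext^1(E,E)\mid\xi^2=0\}$, and
\begin{equation}\label{kur}
-\chi(E,E)+p_g\le\dim_E\TF\le\dim Q(E)-\hom(E,E).
\end{equation}
In particular, components have nonnegative excess.

Let $\mathrm{Filt}$ be the stack of filtered coherent sheaves. At a sheaf $E$ with graded pieces $E_j$, the deformation theory of \cite{DLP} (see also \cite[\S\S2, 4]{W}) gives
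\begin{equation}\label{filt}
0\le\dim_E\mathrm{Filt}+\chi(E,E)-\sum_{j<l}\chi(E_j,E_l)\le\sum_{j\le l}\ext^2(E_l,E_j).
\end{equation}
If the $E_j$ have positive ranks $r_j$, then
\begin{equation}\label{disc}
\rk(E)\Delta(E)=\sum r_j\Delta(E_j)-\tfrac12\sum r_j\bigl(\nu(E_j)-\nu(E)\bigr)^2 .
\end{equation}

We use two further known results.

(A) If $\rk v\ge2$ and $\Delta(v)$ is large, the stack of stable sheaves of class $v$ is nonempty and irreducible, and its general member $E$ is locally free with $\Ext^2(E,E)_0=0$ (\cite{GL,OG}, \cite[Ch.~9]{HL}). The references fix the determinant, but twisting by $\mathrm{Pic}^0S$ acts transitively on determinants.

We denote the closure of this stack by $M(v)$. In rank $1$ we put $M(v)=\TF(v)$; its general member is a line bundle tensored with the ideal of $\Delta(v)$ general points. In both cases $M(v)$ is a generically smooth component of excess $0$.

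(B) For torsion-free sheaves of bounded ranks, $\hom(A,B)$ is bounded above in terms of an upper bound for $\mu_{\max}(B)-\mu_{\min}(A)$. This is the Le Potier--Simpson estimate applied to $\mathcal Hom(A,B)$ (\cite[Theorems 3.1.4 and 3.3.1]{HL}).

\begin{lemma}\label{product}
The product of a chain is irreducible, and $*$ is associative. For a chain $Y\subset\TF(v)$, $Y'\subset\TF(w)$ we have
\[
\begin{aligned}
\dim(Y*Y')&=\dim Y+\dim Y'-\chi(w,v),\\
e(Y*Y')&=e(Y)+e(Y')+\chi(v,w)+p_g .
\end{aligned}
\]
If $Y_1*\cdots*Y_k$ is a component, then so is each $Y_j*\cdots*Y_l$.
\end{lemma}

\begin{proof}
That $A$ lies above $B$ is an open condition. It implies $\Hom(A,B)=0$ and $\Ext^2(B,A)=\Hom(A,B(K))^*=0$. Over this open set, the extensions $0\to A\to E\to B\to0$ form a vector bundle stack of relative dimension $-\chi(B,A)$. Since $A$ is a step of the Harder--Narasimhan filtration of $E$, the map from this stack to $\TF$ is representable and injective on points. This gives the formulas and, by iteration, irreducibility and associativity.

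If $Y_j*\cdots*Y_l$ lay in a larger irreducible closed substack, substituting the latter would give a product of larger dimension containing $Y_1*\cdots*Y_k$.
\end{proof}

\begin{lemma}\label{bounded}
Fix $b\ge0$. If $\TF(v)$ has a component whose general member is not stable and has $\mu_{\max}-\mu_{\min}\le b$, then $|\Delta(v)|$ is bounded. Hence for large $\Delta(v)$, every sheaf in $\TF(v)$ with $\mu_{\max}-\mu_{\min}\le b$ lies in $M(v)$.
\end{lemma}

\begin{proof}
Such a component is dominated by a family of filtered sheaves with at least two graded pieces $E_j$, all torsion-free and semistable, whose slopes differ by at most $b$. By Serre duality and (B), the right side of (\ref{filt}) is bounded. Comparing with (\ref{kur}), we see that $\sum_{j<l}\chi(E_j,E_l)$ is bounded below.

By the Hodge index theorem, $P(x)\to-\infty$ as $x\to\infty$ in the region $|xH|\le b$. By Bogomolov's inequality, $\Delta(E_j)\ge0$. So the classes $\nu(E_j)-\nu(E_l)$ and the numbers $\Delta(E_j)$ are bounded, and (\ref{disc}) bounds $|\Delta(v)|$. The last assertion follows from (A), since $\mu_{\max}-\mu_{\min}\le b$ is an open condition.
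\end{proof}

For $v$ of rank $a\le r$, choose line bundles $L_1,\dots,L_a$ with $\sum c_1(L_j)=c_1(v)$ such that the classes $\epsilon_j=c_1(L_j)-\nu(v)$ are bounded. This is possible because $\NS(S)/a\NS(S)$ is finite. Note that $\sum\epsilon_j=0$. A \emph{split sheaf} of class $v$ is a sheaf
\[
\bigoplus \cI_{Z_j}\otimes L_j,\qquad \sum|Z_j|=a\Delta(v)+\tfrac12\sum\epsilon_j^2,
\]
where the $Z_j$ are general sets of points. By Lemma \ref{bounded} it lies in $M(v)$ when $\Delta(v)$ is large, however the points are distributed among the summands.

\section{When is an Extension Generic?}

\begin{proof}[Proof of Proposition \ref{tool}]
Let $n=\Delta(w)$, and let
\[
0\to A\to E\to\cI_Z\otimes L\to0
\]
be a general member of $Y*M(w)$, where $L$ is a line bundle. Let $G$ be the complex $[E\to L]$ in degrees $0$ and $1$. Its cohomology sheaves are $A$ and $\cO_Z$. Since $A$ is torsion-free, $\Ext^i(G,G)$ and $\Ext^i(G,G(K))$ vanish for $i<0$. By duality $\Ext^i(G,G)=0$ for $i>2$.

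The stack of complexes without negative self-extensions is algebraic \cite{L}. The trace of an obstruction to deforming $G$ is the obstruction to deforming $\det G$ \cite{HT}, which vanishes. As $G$ has nonzero rank, this stack has dimension at least $-\chi(G,G)+p_g$ at $G$. The stack of line bundles has dimension $-\chi(L,L)+p_g$.

The groups $\Ext^i(L,G)$ vanish for $i\ne0,1$, because $A$ lies above $L$. So near $(G,L)$ the triangles $G'\to E'\to L'\to G'[1]$ form a vector bundle stack of relative dimension $-\chi(L,G)$ over the stack of pairs $(G',L')$. Its dimension at our triangle is at least
\[
-\chi(E,E)+2p_g+\chi(G,L).
\]

For a nearby triangle, $E'$ is a torsion-free sheaf and $E'\to L'$ is nonzero. Since $Y*M(w)$ is the only component through $E$, the sheaf $E'$ is again a general member of it. The map $E'\to L'$ then factors through the rank $1$ quotient of $E'$ and identifies $L'$ with its double dual. So $E'$ determines the triangle up to unique isomorphism. Therefore
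\[
e(Y*M(w))\ge p_g+\chi(G,L)=p_g+\chi(A,\cI_Z\otimes L)+(s-1)n.
\]
Now apply Lemma \ref{product}.
\end{proof}

\begin{lemma}\label{necessary}
If a product of ordinary blocks is a component, then (a) and (b) hold.
\end{lemma}

\begin{proof}
By Lemma \ref{product}, $Y=M(v_j)*M(v_{j+1})$ is a component. If $n_{j+1}>0$, Proposition \ref{tool} gives $0\ge(r_j-1)n_{j+1}$, which is (a).

Next, $e(Y)=\chi(v_j,v_{j+1})+p_g$ is nonnegative. This is (b) when $n_{j+2}=0$. If $n_{j+2}>0$, then $r_{j+1}=1$ by (a), and Proposition \ref{tool} applied to $Y*M(v_{j+2})$ gives $e(Y)\ge r_jn_{j+2}$.
\end{proof}

\begin{lemma}\label{gap}
Fix a curve $\Gamma$. If the product of two blocks with gap $D$ is a component, then $D\Gamma$ is bounded below.
\end{lemma}

\begin{proof}
We first note that the sporadic blocks are finite in number up to twist. By Lemma \ref{bounded} and (A) they have bounded $|\Delta|$, so they have finitely many classes up to twist. In each class the sheaves with $\mu_{\max}-\mu_{\min}\le r\beta$ form a bounded family \cite[Theorem 3.3.7]{HL}. In particular, blocks have bounded excess.

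Let $0\to A\to E\to B\to0$ be a general member of the product. By Lemma \ref{product},
\[
\dim_E\TF=-\chi(E,E)+\chi(A,B)+O(1).
\]
Consider instead the subsheaf $A'=A(-\Gamma)$ of $E$. The quotient $B'$ is an extension of $B$ by $A|_\Gamma$. The fiber of $\mathrm{Filt}\to\TF$ has tangent space $\Hom(A',B')$, so (\ref{filt}) gives
\[
\dim_E\TF\ge-\chi(E,E)+\chi(A',B')-\hom(A',B').
\]
Here $\hom(A',B)$ is bounded by (B). So is $\hom(A',A|_\Gamma)$: if $\Delta(A)$ is large, specialize $A$ to a split sheaf with no points on $\Gamma$, and otherwise there are finitely many blocks up to twist. Finally, Riemann--Roch gives
\[
\chi(A',B')=\chi(A,B)-\rk(A)\rk(B)\,D\Gamma+O(1).\qedhere
\]
\end{proof}

\section{Ordinary Components}

We need the cohomology of the tensor product of general members of two ordinary blocks. On $\mathbf P^2$ this problem is studied in \cite{CHK}. We use a form of Hirschowitz's Horace method, and begin with two lemmas about curves.

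\begin{lemma}\label{restrict}
Fix a smooth connected curve $C\subset S$. Let $A$ be general in $M(v)$, where $\rk v=1$ or $\Delta(v)$ is large. Then the twist of $A|_C$ by a general element of $\mathrm{Pic}^0C$ is a general bundle of its rank and degree.
\end{lemma}

\begin{proof}
We may assume $\rk v\ge2$, and we use a device of Artamkin \cite{A}. A nonzero traceless map $A_0\to A_0(K+C)$ is not scalar at a general point $z$. So replacing $A_0$ by the kernel of a general surjection $A_0\to\cO_z$ lowers $\hom(A_0,A_0(K+C))_0$, unless it is already zero.

Starting from $\bigoplus L_j$, we obtain in this way a sheaf of class $v$ for which this number vanishes. It lies in $M(v)$ by Lemma \ref{bounded}. By semicontinuity and duality, $H^2(\mathcal End_0(A)(-C))=0$. Thus $H^1(\mathcal End_0A)\to H^1(\mathcal End_0A|_C)$ is onto. Since $A$ is unobstructed, restriction is dominant on bundles with fixed determinant.
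\end{proof}

\begin{lemma}\label{curve}
Let $(U,U')$ be a general pair of bundles on a curve of genus $g\ge2$.

(i) {\rm(Hirschowitz)} At most one cohomology group of $U\otimes U'$ is nonzero.

(ii) If $\rk U\le\rk U'$ and $0\le\rk(U)\chi(U,U')<g-1$, then every nonzero map $U\to U'$ is injective.
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem 1.2]{RT}, and (ii) follows from the dimension count used there. Suppose that general pairs admit a map with kernel $U_0\ne0$, image $I\ne0$ and cokernel $U_1$. Then $\rk U_1>0$.

The stack of pairs of extensions $0\to U_0\to U\to I\to0$ and $0\to I\to U'\to U_1\to0$ has dimension
\[
-\chi(U,U)-\chi(U',U')+\chi(U,U')-\chi(U_0,U_1).
\]
It dominates the stack of pairs of bundles, so $\chi(U_0,U_1)\le\chi(U,U')$. The same count for the first extension alone gives $\chi(U_0,I)\ge0$, whence $\mu(U)-\mu(U_0)\ge(g-1)/\rk U$. Also $\mu(U_1)\ge\mu(U')\ge\mu(U)+g-1$. So $\chi(U_0,U_1)\ge(g-1)/\rk U$, a contradiction.
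\end{proof}

\begin{lemma}\label{tensor}
Fix $r$ and $\Lambda$. There is a constant $c$ with the following property. Let $v,w$ have ranks $a,b\le r$, and suppose that each has either rank $1$ and $\Delta\ge0$, or $\Delta\ge c$. Suppose that $D=\nu(v)+\nu(w)$ lies in $\Lambda$ and $DH\ge c$. Then for general $(A,B)\in M(v)\times M(w)$:

(i) $H^2(A\otimes B)=0$, and $H^1(A\otimes B\otimes\cO_\Gamma)=0$ for every $\Gamma\in|K|$;

(ii) if $\chi:=\chi(A\otimes B)\ge-p_g$, then $H^0(A\otimes B)=0$ or $H^1(A\otimes B)=0$.
\end{lemma}

\begin{proof}
In all the specializations below, the two sheaves have disjoint singular sets. So semicontinuity applies to their tensor product.

(i) The vanishing of $H^2$ follows from stability. The second condition is open because $|K|$ is proper, so it suffices to check it for split sheaves. Their tensor product is a sum of sheaves $\cI_Z\otimes J$, where $Z$ is general and $J$ is a line bundle with $c_1(J)-D$ bounded. The set $Z'=Z\cap\Gamma$ has fewer than $p_g$ points, and $\cI_Z\otimes\cO_\Gamma=\cI_{Z'}\otimes\cO_\Gamma$. For large $c$, both $H^1(\cI_{Z'}\otimes J)$ and $H^2(\cI_{Z'}\otimes J(-K))$ vanish. This proves (i).

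(ii) The case $a=b=1$ is clear, because general points impose the maximal number of conditions on a linear system. In general $\chi=ab(P(D)-\Delta(v)-\Delta(w))$. We enlarge $\Lambda$ so that it is rational polyhedral. Call $(v,w)$ \emph{$t$-balanced} if $D\in\Lambda$, $DH\ge t$, and each of the two classes which has rank at least $2$ has $\Delta\ge t\,DH$.

\medskip\noindent
\emph{Step 1. There is a positive integer $c'$ such that $H^1(A\otimes B)=0$ if $(v,w)$ is $c'$-balanced and $\chi\ge c'$.}

Specialize $A$ to a split sheaf with $|Z_j|=\Delta(v)+\epsilon_jD+O(1)$. These numbers are nonnegative if $c'$ is large. Specialize $B$ likewise, with $|Z'_l|=\Delta(w)+\epsilon'_lD+O(1)$. Each summand of the tensor product is the ideal of a general set of points tensored with a line bundle without higher cohomology. Its Euler characteristic is
\[
P(D+\epsilon_j+\epsilon_l')-|Z_j|-|Z'_l|=\chi/ab+O(1)\ge0 ,
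\]
so its $H^1$ vanishes.

\medskip
Put $h=c'+p_g$. Choose finitely many smooth very ample curves whose classes span the cone $\Lambda$ and are divisible by $r!$. Take them so large that each such curve $C$, of genus $g$, satisfies
\[
g-1>r^3h,\qquad h^0(\cO_S(C))>c'+r^2h .
\]
If $DH$ is large, then $D-C\in\Lambda$ for one of these curves. We work with that curve and put $\ell=DC-g+1=P(D)-P(D-C)$. For a bundle $R$ on $C$ and a sheaf $G$ locally free along $C$, we use the natural identification $\Ext^1_S(R,G)=\Hom(R,G(C)|_C)$.

\medskip\noindent
\emph{Step 2. There is $c''\ge c'$ such that (ii) holds if $(v,w)$ is $c''$-balanced.}

By Step 1 we may assume $-p_g\le\chi<c'$. By symmetry we may assume $a\ge b$ and $a\ge2$. Let $R$ be a general bundle on $C$ of rank $a$ and slope $g-1-\nu(w)C-h$. By Lemmas \ref{restrict} and \ref{curve}, we have $H^0(R\otimes B)=0$ and $h^1(R\otimes B)=abh$, and every nonzero map $B|_C\to R^*\otimes K_C$ is injective.

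Let $v'=v-[R]$, so that $\nu(v')=\nu(v)-C$ and $\Delta(v')=\Delta(v)-\ell-h$. Let $A'$ be general in $M(v')$. Step 1 applies to $(v',w)$ and gives
\[
H^1(A'\otimes B)=0,\qquad h^0(A'\otimes B)=\chi+abh<h^0(\cO_S(C)).
\]
The inequality shows that no nonzero section of $A'\otimes B$ vanishes along $C$.

The bundle $\mathcal Hom(R,A'(C)|_C)$ is semistable of large slope $\ell+h$. So a general section $x$ of it is injective. The corresponding extension
\[
0\to A'\xrightarrow{\ \iota\ }A_0\xrightarrow{\ \pi\ }R\to0
\]
has $A_0\subset A'(C)$ with finite colength. Hence $A_0$ is stable of class $v$, and $\Ext^2(A_0,A_0)_0=0$. Moreover $H^0(A_0\otimes B)=H^0(A'\otimes B)$ and $H^1(A_0\otimes B)=H^1(R\otimes B)$.

Each $\alpha\in\Ext^1(A_0,A_0)$ induces a map $H^0(A_0\otimes B)\to H^1(A_0\otimes B)$. Take nonzero elements
\[
s\in H^0(A'\otimes B)\subset\Hom(B^*,A'),\qquad \eta\in H^1(R\otimes B)^*=\Ext^1(R,B^*(K)).
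\]
We claim that for general $x$ and all such $s,\eta$, the functional $\alpha\mapsto\langle\eta,\alpha s\rangle$ is nonzero.

This functional is Serre dual to $\iota s\eta\pi\in\Ext^1(A_0,A_0(K))$. As a map $R\to B^*|_C\otimes K_C$, the element $\eta$ is generically surjective, since its transpose is injective. As $s|_C\ne0$, we get $s\eta\ne0$.

By slopes, $\Hom(A',R(K))=0$. So $\Hom(A',A_0(K))=H^0(K)$, and all its elements extend to $A_0$. Hence $\Ext^1(R,A_0(K))\to\Ext^1(A_0,A_0(K))$ is injective. It follows that the functional vanishes only if
\[
s\eta=x\phi\quad\text{for some nonzero }\phi\in\Hom(R,R(K)).
\]
The triples $(s,\eta,\phi)$ depend on a bounded number of parameters. For each triple, the equation imposes at least $\ell+h-2g$ conditions on $x$, because $x$ can be prescribed at that many points of $C$ where $\phi\ne0$. For large $c''$ a general $x$ satisfies none of these equations. This proves the claim.

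The claim says that for each $s\ne0$ the map $\alpha\mapsto\alpha s$ is onto $H^1(A_0\otimes B)$. Counting pairs $(\alpha,[s])$ with $\alpha s=0$, we see that a general $\alpha$ is injective if $\chi\le0$. By transposition, it is surjective if $\chi\ge0$. The stack is smooth at $A_0$, so $\alpha$ is tangent to a curve in $M(v)$. A section which extends along this curve is killed by $\alpha$. Hence $h^0(A\otimes B)\le\max(\chi,0)$ for general $A$, which is (ii).

\medskip\noindent
\emph{Step 3. The general case.}

Take $c$ large compared with $c''$. We prove (ii) whenever $DH\ge c''$, by induction on $DH$. By Step 2 and symmetry, we may assume $a\ge2$ and $c\le\Delta(v)<c''DH$. Then $DH>c/c''$ is as large as we please.

If $\chi\ge ab\ell$, the induction gives $H^1(A\otimes B(-C))=0$. Also $H^1(A\otimes B|_C)=0$, because this bundle is semistable of slope $DC>2g-2$. So $H^1(A\otimes B)=0$.

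If $\chi<ab\ell$, then
\[
\Delta(w)-\ell>P(D)-c''DH-2\ell\ge c''DH>c .
\]
Let $R$ be a general bundle on $C$ of rank $b$ and slope $g-1-\nu(v)C$. By Lemmas \ref{restrict} and \ref{curve}, $A\otimes R$ has no cohomology. The class $w'=w-[R]$ has $\nu(w')=\nu(w)-C$ and $\Delta(w')=\Delta(w)-\ell$. So the induction applies to $A$ and a general $B'\in M(w')$. As in Step 2, a general extension $0\to B'\to B_0\to R\to0$ lies in $M(w)$. The sheaves $A\otimes B_0$ and $A\otimes B'$ have the same cohomology, and we conclude by semicontinuity.
\end{proof}

\section{Composite Components}

Let $v_1,\dots,v_k$ satisfy the hypotheses of Theorem \ref{main} together with (a) and (b). We take $c$ large, and in particular large enough for Lemma \ref{tensor} with a cone containing $\Lambda\setminus\{0\}$ in its interior.

Let $E$ be a general member of $Y=M(v_1)*\cdots*M(v_k)$, with graded pieces $E_j$. The singular set $Z_j$ of $E_j$ consists of $n_j$ general points. We put $Z_j=\emptyset$ for $j>k$. For $k\ge2$ write $A=E_1$ and $Z=Z_2$, and let $x\in\Ext^1(B,A)$ be the class of
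\[
0\to A\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }B\to0 .
\]
Thus $B$ is general in $M(v_2)*\cdots*M(v_k)$, and $x$ is general. If $Z\ne\emptyset$, then $A$ and $E_2$ both have rank $1$.

\begin{lemma}\label{dual}
The sheaf $E$ is locally free away from $Z_1$. For $k\ge2$ there is an exact sequence
\[
0\to B^*\to E^*\to E_1^*\otimes\cI_{Z_2}\to0 .
\]
\end{lemma}

\begin{proof}
By induction, $B$ is locally free away from $Z$, and $B/E_2$ is locally free near $Z$. So near $z\in Z$ the sheaf $B$ is the sum of $\cI_z$ and a free sheaf. With $\bar B=B^{**}$ we get an exact sequence
\[
0\to B\xrightarrow{\ \kappa\ }\bar B\to\cO_Z\to0,
\]
whose class we denote by $\partial$. Since $\Ext^2(\bar B,A)=0$, the map
\begin{equation}\label{xz}
\Ext^1(B,A)\to\Ext^2(\cO_Z,A)\cong\mathbf C^Z,\qquad x\mapsto x\partial=(x_z),
\end{equation}
is onto. So all the $x_z$ are nonzero, and the connecting map $A^*\to\mathcal Ext^1(B,\cO_S)\cong\cO_Z$ is onto. This gives the exact sequence. It also gives $\mathcal Ext^1(E,\cO_S)=0$ near $Z$, so $E$ is locally free there.
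\end{proof}

Consequently the sheaf $V=A\otimes B^*(K)$ has a filtration with graded pieces
\[
V_l=A\otimes E_l^*\otimes\cI_{Z_{l+1}}(K),\qquad 2\le l\le k .
\]
Here $V_2$ is a quotient of $V$, with kernel $V'=A\otimes(B/E_2)^*(K)$.

\begin{lemma}\label{V}
(i) $H^1(V'\otimes\cI_Z)=H^2(V'\otimes\cI_Z)=0$. Hence $H^1(V)\cong H^1(V_2)$, and the maps $H^0(V)\to H^0(V_2)$ and $H^0(V')\to H^0(V'|_Z)$ are onto.

(ii) $\chi(V_2)\ge n_2-p_g$, and either $H^0(V_2)=0$ or $H^1(V_2)=0$.

(iii) Every nonzero $\omega\in H^0(K)$ maps $H^1(V(-K))$ onto $H^1(V)$.
\end{lemma}

\begin{proof}
By (a), the sheaves $A\otimes\cI_Z$ and $E_l^*\otimes\cI_{Z_{l+1}}$ are general members of ordinary blocks. So Lemma \ref{tensor} applies to every $V_l$, and to $V_l\otimes\cI_Z$ for $l\ge3$. Part (iii) follows from Lemma \ref{tensor}(i). Using (a) we find
\[
\chi(V_2)=\chi(v_1,v_2)+n_2-r_1n_3,
\]
so (ii) follows from (b) and Lemma \ref{tensor}(ii).

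For (i) it suffices to show that $\chi(V_l\otimes\cI_Z)\ge0$ for $l\ge3$. Since $P(-D)=P(D+K)$, conditions (a) and (b) give
\[
\Delta(v_j)+\Delta(v_{j+1})+n_{j+2}\le P(D_j+K)+p_g .
\]
Hence $\Delta(A\otimes\cI_Z)\le P(D_1+K)+p_g$ and $\Delta(E_l^*\otimes\cI_{Z_{l+1}})\le P(D_{l-1}+K)+p_g$. On the other hand,
\begin{equation}\label{cross}
P(D_1+\dots+D_{l-1}+K)=\sum_{j<l}P(D_j+K)+\sum_{j<j'<l}D_jD_{j'}+O(1),
\end{equation}
and every term of the two sums is large and positive. The inequality follows.
\end{proof}

Define $\theta:\Ext^1(A,B)\to H^2(\cO_S)$ by $\theta(t)=\tr(tx)$.

\begin{lemma}\label{key}
(i) The kernel of $\theta$ has dimension $\max(n_2-p_g,0)$. Every $t\in\ker\theta$ satisfies $tx=0$ in $\Ext^2(B,B)$.

(ii) If $\xi\in\Ext^1(E,E)$ and $\xi^2=0$, then $\pi\xi\iota=0$ in $\Ext^1(A,B)$.
\end{lemma}

\begin{proof}
Since $\iota x=0$, the class $\pi\xi\iota$ always lies in $\ker\theta$. There is an exact sequence
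\[
0\to\Hom(A,\cO_Z)\xrightarrow{\ \partial\ }\Ext^1(A,B)\xrightarrow{\ \kappa\ }\Ext^1(A,\bar B)\to0 .
\]
The first term has dimension $n_2$, and the last is dual to $H^1(V)\cong H^1(V_2)$. We follow the two cases of Lemma \ref{V}(ii).

\medskip\noindent
\emph{Case 1: $H^0(V_2)=0$.} Then $n_2\le\ext^1(A,B)=n_2-\chi(V_2)\le p_g$. It suffices to show that $\theta$ is injective for general $x$. Fix $t\ne0$. By Serre duality, the number of conditions which $\theta(t)=0$ imposes on $x$ is the rank of
\[
H^0(K)\to\Ext^1(A,B(K)),\qquad\omega\mapsto\omega t .
\]
If $\kappa t\ne0$, this rank is $p_g$ by the dual of Lemma \ref{V}(iii). Such classes $[t]$ depend on at most $p_g-1$ parameters.

If $t=\partial t_0$, where $t_0$ has support $Z'\subset Z$, the rank is $|Z'|$. Indeed $\Hom(A,\bar B(K))=0$, and $|Z'|\le p_g$ general points impose independent conditions on $H^0(K)$. Such classes $[t]$ depend on $|Z'|-1$ parameters. In both situations there are more conditions than parameters, so $\theta$ is injective for general $x$.

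\medskip\noindent
\emph{Case 2: $H^1(V_2)=0$.} Every $t$ is now of the form $\partial t_0$, and we may assume $Z\ne\emptyset$. Write $E_2=\cI_Z\otimes L_2$. Trivialize $A$, $L_2$ and $K$ near $Z$, so that $t_0=(t_z)\in\mathbf C^Z$. Up to sign, $\theta(t)$ is the trace of $t_0x\partial\in\Ext^2(\cO_Z,\cO_Z)$. So $t\in\ker\theta$ if and only if
\begin{equation}\label{lin}
\sum_{z\in Z}x_zt_z\,\omega(z)=0\quad\text{for all }\omega\in H^0(K).
\end{equation}
This gives the dimension of $\ker\theta$.

The class $t$ factors through $E_2\subset B$. Any $\psi\in\Hom(B,B(K))$ maps $E_2$ into $E_2(K)$, by slopes, and acts there as some $\omega\in H^0(K)$. So $\tr(\psi tx)=\omega\,\theta(t)$. By Serre duality this proves (i).

Now let $\xi^2=0$ and $t=\pi\xi\iota$. We claim that
\begin{equation}\label{quad}
\sum_{z\in Z}x_zt_z^2\,\phi_2(z)=0\quad\text{for all }\phi_2\in H^0(V_2).
\end{equation}
Let $0\to B\to G\to E\to0$ represent $\pi\xi$, and let $0\to\bar B\to\bar G\to E\to0$ be its pushout. Then $\bar G/G=\cO_Z$. Since $\kappa t=0$, the inclusion $\iota$ lifts to a map $\sigma:A\to\bar G$. The composite of $\sigma$ with $\bar G\to\cO_Z$ is $\pm t_0$.

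Let $\zeta\in\Ext^1(B,\bar B)$ be the class of $\bar G/\sigma(A)$. Then $\kappa\pi\xi=\zeta\pi$, and so
\[
\zeta\partial t_0=\zeta\pi\xi\iota=\kappa\pi\xi^2\iota=0 .
\]
Near $z\in Z$ the sheaf $E$ is free. There we may write $G=B\oplus E$, $\bar G=\bar B\oplus E$ and $\sigma=(f,\iota)$. The local map $f:A\to\bar B$ reduces to $\pm t_z$ in $\bar B/B$, and the germ of $\zeta$ at $z$ is $-fx$. For $\phi\in\Hom(\bar B,A(K))=H^0(V)$, the class $t_0\phi\zeta\partial\in\Ext^2(\cO_Z,\cO_Z(K))$ depends only on germs at $Z$. Hence
\[
0=\tr(\phi\zeta\partial t_0)=\tr(t_0\phi\zeta\partial)=\pm\sum_{z\in Z}x_zt_z\,(\phi f)(z).
\]

The fiber $\bar B|_z$ is the direct sum of $L_2|_z$ and the image of $B$. The latter maps isomorphically to $(B/E_2)|_z$. By Lemma \ref{V}(i), we can lift $\phi_2$ to $\phi\in H^0(V)$ and then correct $\phi$ by a section of $V'$ so that it kills the image of $B$ at every $z$. Then $(\phi f)(z)=\pm t_z\phi_2(z)$, with a sign independent of $z$. This proves (\ref{quad}).

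It remains to show that (\ref{lin}) and (\ref{quad}) force $t=0$. Put $u_z=x_zt_z$ and $y_z=1/x_z$. By (\ref{xz}), $y$ is a general point of $\mathbf C^Z$. The equations become
\[
\sum u_z\,\omega(z)=0,\qquad\sum y_zu_z^2\,\phi_2(z)=0 .
\]
The sheaf $V_2$ has rank $1$ and does not depend on $Z$, so $Z$ is general with respect to both linear systems.

Consider the solutions $u\ne0$ of the first system with a given support $Z'$. They exist only if $|Z'|>p_g$, and then $[u]$ depends on $|Z'|-p_g-1$ parameters. For each of them, the second system imposes $\min(|Z'|,h^0(V_2))$ independent linear conditions on $y$. By Lemma \ref{V}(ii), this number is at least $|Z'|-p_g$. So for general $y$ there is no nonzero solution.
\end{proof}

\begin{proposition}\label{sufficient}
We have $\dim Q(E)-\hom(E,E)\le\dim Y$ and
\[
\ext^1(E,E)-\hom(E,E)=\dim Y+\sum_{j\ge2}\max(n_j-p_g,0).
\]
\end{proposition}

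\begin{proof}
We use induction on $k$. For $k=1$ both statements hold because $M(v_1)$ is generically smooth.

Let $k\ge2$, and let $\Ext^1_-$ be the kernel of $\xi\mapsto\pi\xi\iota$. Since $\Hom(A,B)=\Ext^2(B,A)=0$, the filtered Ext sequences of \cite{DLP} give an exact sequence
\begin{multline*}
0\to\Hom(B,A)\to\End E\to\End A\oplus\End B\to\Ext^1(B,A)\\
\to\Ext^1_-\to\Ext^1(A,A)\oplus\Ext^1(B,B)\to0
\end{multline*}
and an isomorphism
\[
\Ext^1(E,E)/\Ext^1_-\cong\{t\in\Ext^1(A,B)\mid xt=0,\ tx=0\}.
\]
The trace is an isomorphism on $\Ext^2(A,A)$. So by Lemma \ref{key}(i) the right side is $\ker\theta$, of dimension $\max(n_2-p_g,0)$. The surjection $\xi\mapsto(\xi_A,\xi_B)$ in the exact sequence has fibers of dimension
\[
\hom(E,E)-\hom(A,A)-\hom(B,B)-\chi(B,A).
\]
The formula for $\ext^1(E,E)$ now follows from Lemma \ref{product} and the induction.

Let $\xi\in Q(E)$. By Lemma \ref{key}(ii) it lies in $\Ext^1_-$. From $\xi_B\pi=\pi\xi$ we get $\xi_B^2\pi=0$. So $\xi_B^2=t'x$ for some $t'\in\Ext^1(A,B)$. By graded commutativity of the trace, $\theta(t')=\tr(\xi_B^2)=0$. Lemma \ref{key}(i) now gives $\xi_B^2=0$.

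Thus $Q(E)$ maps into $\Ext^1(A,A)\times Q(B)$. Therefore
\[
\dim Q(E)-\hom(E,E)\le\dim M(v_1)+\bigl(\dim Q(B)-\hom(B,B)\bigr)-\chi(B,A).
\]
The right side is at most $\dim Y$ by the induction.
\end{proof}

For arbitrary blocks, Lemma \ref{product} shows that $\chi(v_j,v_{j+1})$ is bounded below whenever the product is a component. We record a partial converse.

\begin{proposition}\label{sporadic}
Fix $r$ and $\Lambda$, and let $c$ be large. Let $(Y_1,\dots,Y_k)$ be a chain of arbitrary blocks of total rank at most $r$, with $D_j\in\Lambda$, $D_jH\ge c$ and $\chi(v_j,v_{j+1})\ge c\,D_jH$. If the general members of $Y_2,\dots,Y_k$ are locally free, then the product is a component.
\end{proposition}

\begin{proof}
It suffices to show that $\Ext^1(E_j,E_l)=H^1(E_j\otimes E_l^*(K))^*$ vanishes for $j<l$, since the filtration then extends to every deformation. Put $D=D_j+\dots+D_{l-1}$.

Each of $E_j$ and $E_l^*$ either lies in a bounded family up to twist, or specializes to a split sheaf with $\Delta+O(1)$ points in each summand. If both lie in bounded families, Fujita's vanishing theorem applies. Otherwise, after specialization, the tensor product is filtered by sheaves $\cI_{Z'}\otimes\cI_{Z''}\otimes J$. Here $Z'$ has bounded length, $Z''$ is general, and $J$ is a line bundle with $c_1(J)-D$ bounded.

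These sheaves have Euler characteristic $P(D+K)-\Delta(v_j)-\Delta(v_l)+O(DH)$. This is positive, by hypothesis if $l=j+1$ and by the expansion (\ref{cross}) otherwise. So they have no $H^1$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorems \ref{structure} and \ref{main}]
Let $Y$ be a component. Over a dense open substack of $Y_{\rm red}$ there is a relative Harder--Narasimhan filtration. Keep only the steps at which the slope drops by more than $\beta$. The closures of the families of graded pieces form a chain, and $Y\subset Y_1*\cdots*Y_k$. Equality holds because the product is irreducible. By Lemma \ref{product} the $Y_j$ are components, and hence blocks. Any chain of blocks with product $Y$ is recovered in this way from the general member of $Y$. This proves Theorem \ref{structure}(i).

Part (ii) follows from Lemma \ref{bounded} with $b=r\beta$ and the first paragraph of the proof of Lemma \ref{gap}. Part (iii) follows from Lemmas \ref{product} and \ref{gap}.

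In Theorem \ref{main}, conditions (a) and (b) are necessary by Lemma \ref{necessary}. If they hold, then (\ref{kur}) and Proposition \ref{sufficient} give $\dim_E\TF(v)\le\dim Y$ at a general point $E$ of the product $Y$. So $Y$ is a component. Its dimension is given by Lemma \ref{product}, and its embedding codimension by Proposition \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Apply Theorem \ref{structure}(iii) to finitely many very ample curves which span a cone containing $H$ in its interior. Since $0<D_jH\le T$, we get $D_j=O(T)$. The numbers $\chi(v_j,v_{j+1})$ and $\Delta(v_j)$ are bounded below, so $\Delta(v_j)=O(T^2)$. (The same argument shows that only finitely many adjacent pairs with $D_jH<c$ occur up to twist. This is the finiteness asserted in the introduction for $\rho=1$.)

The classes $v_1,\dots,v_{k-1}$ determine $v_k$, and each class has a bounded number of blocks. So only $O(T^{(r-2)(\rho+2)})$ components have $k<r$.

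For $k=r$ all the blocks have rank $1$. Put $x_j=(\nu(v_j)-\nu(v))/T$ and $y_j=n_j/T^2$. Then $\sum x_j=0$, and $\sum y_j=\frac12\sum x_j^2+O(T^{-2})$ by (\ref{disc}). Let $\Omega\subset(\NS(S)_{\mathbf R}\times\mathbf R)^{r-1}$ be the compact region defined by
\[
\begin{gathered}
x_j-x_{j+1}\ \text{nef},\qquad y_j+y_{j+1}+y_{j+2}\le\tfrac12(x_j-x_{j+1})^2\qquad(j<r),\\
(x_1-x_r)H\le1,\qquad y_1,\dots,y_r\ge0 .
\end{gathered}
\]
Here $y_{r+1}=0$, and $(x_r,y_r)$ is determined by $\sum x_j=0$ and $\sum y_j=\frac12\sum x_j^2$.

The points coming from components stay in a bounded set. By Lemmas \ref{necessary} and \ref{gap}, they accumulate only on $\Omega$ as $T\to\infty$. Let $\Omega^\circ\subset\Omega$ be the open set where the $x_j-x_{j+1}$ are ample and all the inequalities are strict. By Theorem \ref{main}, for large $T$ every numerical type in a given compact subset of $\Omega^\circ$ defines a component. This component is generically nonreduced because $n_2>p_g$.

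The set $\Omega^\circ$ is nonempty. To see this, take $x_1-x_2=\delta H$ with $0<\delta H^2<1$, the other differences equal to $\varepsilon H$, and $y_j=\varepsilon^3$ for $j\ge2$. As $\varepsilon\to0$ we have $y_1\to\frac{r-1}{2r}\delta^2H^2<\frac12\delta^2H^2$, so all the inequalities are strict for small $\varepsilon$.

Since $\Omega\setminus\Omega^\circ$ has measure zero, the corollary follows by counting lattice points. The constant is $\gamma=|\NS(S)_{\rm tors}|^{r-1}\,\mathrm{vol}(\Omega)$, with the volume normalized by the integral lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BN}]
(i) We use the Serre correspondence as in \cite{W}. Let $U\subset\TF(v)$ be the open substack on which $F$ and $F(K)$ have no higher cohomology. Over $U$, the subspaces $\Sigma\subset H^0(F)$ of dimension $i+1$ form a Grassmann bundle. Let $\mathcal G$ be its open substack on which $\Sigma\otimes\cO_S\to F$ is injective with torsion-free cokernel.

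This cokernel is $\cI_X(L-K)$ for some $X$ of length $N$. The vanishing of $H^1(F(K))$ and $H^2(F(K))$ is equivalent to the bijectivity of $H^1(\cI_X(L))\to\Sigma\otimes H^2(K)$, that is, to the extension being the universal one.

Let $W^\circ\subset W_N^i(L)$ be the open set where $h^1(\cI_X(L))=i+1$ and $F_X$ has no higher cohomology. Then $\mathcal G\to W^\circ$ is bijective on points, with stabilizers $\mathbf C^*$. It is a homeomorphism, because the universal extensions form a family over $W^\circ_{\rm red}$. Hence the components of $W^\circ$ correspond to those components of $U$ over which $\mathcal G$ is nonempty.

(ii) Necessity follows from (i) and Theorem \ref{main}. Conversely, assume (a) and (b), and let $F$ be a general member of the product $Y$, with graded pieces $E_j$. Let $J$ be one of $0$, $K$, $-H$, $-2H$.

Then $\chi(E_k(J))=\chi(E_k)+O(\nu(v_k)H)\ge0$ by hypothesis. For $j<k$ we have $\Delta(v_j)\le P(D_j+K)+p_g$, so
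\[
\chi(E_j(J))/r_j\ge P(D_j+\nu(v_{j+1})+J)-P(D_j+K)-p_g .
\]
This is positive because $\nu(v_{j+1})$ is a large element of $\Lambda$. By Lemma \ref{tensor}, no $E_j(J)$ has higher cohomology. So $F\in U$, and $F$ is $0$-regular and hence globally generated.

For general $\Sigma$, the map $\Sigma\otimes\cO_S\to F$ is therefore injective, with cokernel locally free away from a finite set. The cokernel has projective dimension at most $1$, so it is torsion-free. Thus $Y$ comes from a nonspecial component, of dimension
\[
\dim Y+(i+1)\bigl(\chi(F)-i-1\bigr)+1 .
\]
Now $[F]=[\cI_X(L-K)]+(i+1)[\cO_S]$. We also have $\chi(\cI_X,\cI_X)=1+p_g-2N$ and $\chi(\cI_X(L-K),\cO_S)=h^0(L)-N$. So the dimension equals
\[
2N-(i+1)\bigl(h^0(L)-N+i+1\bigr)+e(Y),
\]
where $e(Y)=(k-1)p_g+\sum_{j<l}\chi(v_j,v_l)$.

(iii) Take $k=r=i+2$ classes of rank $1$, with $\nu(v_j)=mx_j$ and $n_j=m^2y_j$. Those with $j\ge2$ may be chosen freely, and they determine $v_1$. Consider the point $x_j=(r+1-j)\varepsilon H$, $y_j=\varepsilon^3$ for $j\ge2$. As $m\to\infty$ it gives $x_1=H+O(\varepsilon)$ and $y_1=\frac12\lambda H^2+O(\varepsilon)$.

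For small $\varepsilon$, the classes $x_j-x_{j+1}$ and $x_r$ are ample, and
\[
y_j>0,\qquad y_j+y_{j+1}+y_{j+2}<\tfrac12(x_j-x_{j+1})^2,\qquad y_r<\tfrac12x_r^2 .
\]
So for large $m$, part (ii) applies to all numerical types in a fixed neighborhood of this point. Their number is at least a positive constant times $m^{(r-1)(\rho+2)}$.
\end{proof}

\begin{remark}\label{automatic}
The sheaf $F_X(K)$ never has higher cohomology. So on a K3 surface every component is nonspecial. More generally, suppose that $|-K|$ has no base points and $\mu_{\min}(F_X)>-KH$. Then $H^2(F_X(2K))=\Hom(F_X,\cO_S(-K))^*=0$. The Koszul complex of three sections of $-K$ without common zero now gives $H^1(F_X)=H^2(F_X)=0$. Thus on $\mathbf P^2$ and $\mathbf P^1\times\mathbf P^1$, for instance, the restriction to nonspecial components costs nothing in the range of Theorem \ref{BN}(ii).
\end{remark}

\end{document}
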